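\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\def\asi{{\it a}-Si}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\stmt}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\pf}{\smallskip\noindent\textit{Proof.}\ }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Models of Amorphous Silicon: a size criterion that holds at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The model size needed for the vibrational and thermal properties of amorphous silicon (\asi) is studied analytically in the harmonic approximation. Published estimates range from about 500 atoms to tens of thousands. It is shown that the usual zone-center formula for the specific heat has a relative error of order $1/(NT^3)$, so that no fixed number of atoms $N$ is sufficient at all temperatures $T$. We then prove that the same force constants, averaged over the Brillouin zone, give an error bound independent of temperature. If the models reproduce the local environments of the solid out to a radius $\rho$, the relative error is at most a constant times $\xi^2/\rho^2$ for every $T>0$. Here $\xi$ is a disorder length defined from the coordinates and force constants. This rate is optimal. The proof rests on a Debye law with an $O(\xi^2T^5)$ remainder, which we establish for networks of arbitrary topology without assuming weak disorder.
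\end{abstract}

\maketitle

\section{INTRODUCTION}

Amorphous silicon (\asi) is used in photovoltaics and large-area electronics, and it is the standard example of a covalent random network.\cite{Street} Good structural models can be made by bond switching,\cite{WWW} by force-enhanced atomic refinement (FEAR),\cite{FEAR} and with machine-learned potentials.\cite{Deringer} The last approach has produced a million-atom model\cite{Morrow} and a defect-free one.\cite{Rosset} Accurate {\it ab initio} force constants are affordable only for much smaller cells, so it matters how large a cell has to be.

\textit{Igram et al.}\cite{Igram} compared FEAR models of 216, 512 and 1024 atoms. They concluded that vibrational and thermal properties require roughly 500 atoms and a good basis set. \textit{Dahal et al.}\cite{Dahal} reached 2000 atoms and suggested that size still affects the specific heat at 20--40~K, citing classical work that points to tens of thousands of atoms.\cite{Finkemeier} The missing long waves can be supplied by adding a Debye term\cite{Horbach} or by repeating the cell periodically, which amounts to sampling its Brillouin zone. \textit{Drabold}\cite{sdos} has recently computed spectra for a million-atom replica of a 216-atom cell. These studies give no bound on the difference between a repeated cell and the amorphous solid.

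Rigorous results cover parts of the problem. The method of moments\cite{Cyrot,KPM} and the theory of periodic approximants\cite{Najar} control absolute errors in the spectrum, with a cell that grows as the resolution is refined. They lose relative accuracy as $T\to0$, where the specific heat vanishes. \textit{Braun et al.}\cite{Braun} treated supercell convergence of the vibrational entropy of a defect in a crystal. \textit{Clozeau et al.}\cite{Clozeau} found the bias of the effective coefficient of a periodized random continuum, which corresponds to the endpoint $T=0$. Higher-order expansions of averaged Green functions are known for scalar lattice models with weak disorder.\cite{Lemm} For glasses, \textit{Lerner and Bouchbinder}\cite{LB} used scaling arguments and simulations to attribute an $\omega^4$ correction to the Debye spectrum to a disorder length and to soft localized modes.

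In this paper, we prove a bound on the \emph{relative} error of the specific heat that holds at all temperatures at once (Theorem 2), and we show that its rate cannot be improved (Theorem 3). To our knowledge, no bound of this kind was available for disordered networks. The main step is a proof that the smoothed deviation from the Debye spectrum is at most of order $\xi^2\omega^4$ (Theorem 1). We also determine the error of the zone-center formula (Theorem 4). Table~\ref{tab} summarizes the comparison. The work is analytical and improves the size criterion of Ref.~\onlinecite{Igram}; no new atomic models are reported.

Section II defines the models. Section III gives the results and their proofs, for structural, vibrational and thermal properties in turn. Section IV states the conclusions and their limits.

\begin{table}[ht]
\caption{\label{tab}Two ways of using the same force constants. The second row assumes bounded $\xi$ and correct local environments out to a fixed fraction of the cell length. Constant factors are omitted.}
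\begin{tabular}{lccc}
\hline\hline
Method & Relative error & Range of $T$ & Atoms for accuracy $\epsilon$\\ \hline
Zone center, zero modes removed & $1/(NT^3)$ & $1/L\lesssim T\le1/\xi$ & $\epsilon^{-1}T^{-3}$ (needed)\\
Zone average & $\le\xi^2N^{-2/3}$ & all $T>0$ & $\xi^3\epsilon^{-3/2}$ (sufficient)\\
\hline\hline
\end{tabular}
\end{table}

\section{Methodology and Models}

A model is a periodically repeated cubic cell of side $L$ with $N$ identical atoms at positions $r_i$. Atoms are at least $d$ apart, and the number density $n=N/L^3$ is at least $n_0$. We write $r_{ij}=r_j-r_i$. The dynamical matrix $D$ of the infinite periodic network is real and symmetric, has $3\times3$ blocks $D_{ij}$, and has finite range. We set $\hbar=k_B=1$ and choose units of length and frequency such that
\begin{equation}
D_{ij}=0\ \text{ for }|r_{ij}|>1,\qquad \sum_jD_{ij}=0,\qquad 0\le D\le1 .
\end{equation}
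Bond-bending forces, internal stress, coordination defects and any ring statistics are allowed.

For a periodic matrix $O$, define
\begin{equation}
O(k)_{ij}=\sum_{R\in L\mathbb Z^3}O_{i,j+R}\,e^{ik\cdot(r_{ij}+R)},\qquad
\tau(O)=\frac1N\big\langle\Tr O(k)\big\rangle_{\rm zone},\qquad \|O\|_2^2=\tau(O^*O).
\end{equation}
On the cell we use the inner product $\langle u,w\rangle=N^{-1}\sum_iu_i^*w_i$. A unit vector $e\in\mathbb R^3$ then also denotes a normalized uniform translation. Let $\Pi$ project onto the translations, which are assumed to be the only zero modes of $D(0)$.

Sound velocities follow from the method of long waves.\cite{Born} Expand
\begin{equation}
D(k)=D_0+iD_1-\tfrac12D_2+O(|k|^3),
\end{equation}
where $D_j$ is real and homogeneous of degree $j$ in $k$, and $D_1$ is antisymmetric. Since $D(\pm k)\ge0$, we have $\Pi D_1\Pi=0$. With $D_0^+$ the pseudoinverse, put
\begin{equation}\label{fields}
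A(k)=\Pi\big(-\tfrac12D_2+D_1D_0^+D_1\big)\Pi,\qquad
\phi=-D_0^+D_1e,\qquad
\psi=-\tfrac12D_2e-D_1\phi-A(k)e .
\end{equation}
Here $A$ is the $3\times3$ acoustic matrix, $\phi$ is the non-affine displacement, and $\psi$ is a residual force with $\Pi\psi=0$. We assume that the sound velocities are at least $v>0$, that is, $A(k)\ge v^2k^2$.

Fix also a threshold $\kappa\in(0,1)$, used below to count soft modes. Throughout, $K$ and $c$ denote positive constants that depend only on $d,n_0,v,\kappa$ and may change from line to line. The same holds for constants implied by $O(\cdot)$. \emph{None depends on $L$ or $T$.} For example, $\|D_j\|\le K|k|^j$ and $A(k)\le Kk^2$.

An ensemble is a probability distribution on such models, and an overbar denotes its mean. A single cell is a special case. Since $L$ is unrestricted, the solid itself is represented by an ensemble of macroscopic cells. The vibrational density of states (VDOS) $g$, normalized to three modes per atom, and the specific heat per atom are given by
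\begin{equation}\label{C}
\int F(\omega^2)g(\omega)\,d\omega=\overline{\tau(F(D))},\qquad C(T)=\overline{\tau(f(D))},
\end{equation}
where
\begin{equation}\label{f}
f(\omega^2)=\left[\frac{\omega/2T}{\sinh(\omega/2T)}\right]^2=\prod_{l\ge1}\left[1+\frac{\omega^2}{(2\pi lT)^2}\right]^{-2}.
\end{equation}
The product shows that $f(\lambda)$ is decreasing and log-convex, hence convex, for $\lambda>-(2\pi T)^2$. If $L>2$, each block $D_{ij}$ can be read off from $D(0)$. The zone average then needs no force calculations beyond those of a zone-center study.

\section{RESULTS AND DISCUSSION}

\subsection{Structural Properties}

We measure the disorder of a cell by three lengths,
\begin{equation}
\ell_1^2=\max_{|k|=|e|=1}\|\phi\|^2,\qquad
\ell_2^2=\max_{|k|=|e|=1}\langle\psi,D_0^+\psi\rangle,\qquad
\ell_3^2=\frac1N\sum_{0<|G|\le1}\frac{S(G)}{G^2},
\end{equation}
and set $\ell^2=1+\ell_1^2+\ell_2^2+\ell_3^2$. The $G$ are reciprocal vectors of the cell, and $S(G)=N^{-1}|\sum_ie^{iG\cdot r_i}|^2$ is the static structure factor.

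Because $G^{-2}$ is integrable at the origin in three dimensions, $\ell_3$ stays bounded as $L\to\infty$ whenever $S$ is bounded on $0<|G|\le1$. The lengths $\ell_1$ and $\ell_2$ are atomistic versions of the root-mean-square correctors of homogenization theory. Their continuum analogs are known to be bounded in three dimensions for uniformly elliptic media with rapidly decaying correlations.\cite{GNO} Our proofs do not use that fact.

Soft localized modes must also be counted. Following an idea of \textit{Wijtmans and Manning},\cite{WM} we separate them from sound by pinning the long waves. Let
\begin{equation}
(\Gamma_s)_{ij}=\gamma_{ij}I_3,\qquad \gamma_{ij}=n^{-1}(4\pi s)^{-3/2}e^{-r_{ij}^2/4s}.
\end{equation}
This matrix is positive semidefinite. The minimum distance $d$ bounds its row sums, so $\|\Gamma_s\|\le K$ for $s\ge c$. Let $E_s$ project onto the spectrum of $sD+\Gamma_s$ below $\kappa$. The \emph{disorder length} $\xi$ of an ensemble is defined by
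\begin{equation}\label{xi}
\xi^2=\overline{\ell^2}+\sup_{s\ge1}s^{5/2}\,\overline{\tau(E_s)} .
\end{equation}
The modes counted by $E_s$ have frequencies below $s^{-1/2}$ despite the pinning. The power $5/2$ is the one appropriate to the $\omega^4$ density of quasilocalized modes seen in glasses.\cite{LDB} For uniformly stable networks this term vanishes.

\stmt{Lemma 1.}\textit{Suppose that every point lies within $r_0$ of an atom, and that $u^*Du\ge\kappa_0\sum_{|r_{ij}|\le3r_0}|u_i-u_j|^2$ for all finitely supported $u$. Then $E_s=0$ for all $s\ge1$, provided $\kappa$ is below a positive number depending only on $d,n_0,r_0,\kappa_0$.}

\pf In this proof the constants depend on these four parameters. We have
\[
u^*\Gamma_su=\sum_i|u_i|^2\sum_j\gamma_{ij}-\tfrac12\sum_{ij}\gamma_{ij}|u_i-u_j|^2 .
\]
At least $cs^{3/2}$ atoms lie within $\sqrt s$ of atom $i$, so $\sum_j\gamma_{ij}\ge c$.

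Let $U(x)$ be the displacement of the atom nearest to $x$. For $|h|\le r_0$, the atoms nearest to $x$ and $x+h$ are within $3r_0$ of each other, so $\int|U(x+h)-U(x)|^2dx\le Ku^*Du$. Dividing a general $h$ into short steps gives the bound $K(1+h^2)u^*Du$. Now $U=u_i$ on the ball of radius $d/2$ about $r_i$, and points in the balls about $r_i\ne r_j$ are at most $2|r_{ij}|$ apart. Hence
\[
\sum_{ij}\gamma_{ij}|u_i-u_j|^2\le Ks^{-3/2}\iint e^{-h^2/16s}|U(x+h)-U(x)|^2\,dx\,dh\le Ks\,u^*Du .
\]
Thus $\Gamma_s+KsD\ge c$, and so $\Gamma_s+sD\ge c/\max(K,1)$.\done

We also need to say when two ensembles are locally alike. For ensembles with VDOS $g$ and $g'$, define the \emph{mismatch}
\begin{equation}
\eta(\rho)=\sup_P\Big|\int P(\omega^2)(g-g')\,d\omega\Big|,
\end{equation}
where $P$ runs over polynomials of degree at most $\rho$ with $0\le P\le1$ on $[0,1]$.

Call the relative positions and mutual force constants of the atoms within $\rho$ of a given atom its $\rho$-environment. As in the method of moments,\cite{Cyrot} ${\rm tr}\,P(D)_{ii}$ is determined by the $\rho$-environment of atom $i$, and it lies in $[0,3]$. So $\eta(\rho)=0$ if the $\rho$-environment of a randomly chosen atom has the same distribution in both ensembles. In general, $\eta(\rho)$ is at most three times the total-variation distance between these distributions.

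\subsection{Vibrational Density of States}

\subsubsection{Vibrational Properties}

Let $\mu$ and $e$ run over the three eigenvalues and real orthonormal eigenvectors of $A(k)$. Abbreviate $\int_{k,e}=n^{-1}(2\pi)^{-3}\int_{\mathbb R^3}d^3k\sum_e$. The Debye level $b$ is defined by
\[
\overline{\int_{k,e}F(\mu)}=b\int_0^\infty F(\omega^2)\,\omega^2d\omega ,
\]
and satisfies $c\le b\le K$. For $\Phi$ continuous on $[0,\infty)$ and $C^2$ on $(0,\infty)$, put
\begin{equation}\label{norm}
|\Phi|_\Omega=\sup_{\omega>0}\,(1+\omega/\Omega)^6\big(|\Phi|+|\omega\Phi'|+|\omega^2\Phi''|\big).
\end{equation}

\stmt{Theorem 1.}\textit{For every ensemble and every $\Omega>0$,}
\begin{equation}\label{T1}
\Big|\int_0^\infty\Phi(\omega)\big[g(\omega)-b\omega^2\big]d\omega\Big|\le K\xi^2\Omega^5|\Phi|_\Omega .
\end{equation}
\textit{In particular, $\big|C(T)-\tfrac{4\pi^4}{15}bT^3\big|\le K\xi^2T^5$.}
\medskip

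The proof has two parts. Lemma 2 shows that long plane waves behave as normal modes up to second order. Lemma 3 shows that they account for nearly all low-frequency modes.

We compare $X_t=e^{-tD}$ with the corresponding continuum kernel, sampled at the atoms:
\begin{equation}
(Y_t)_{ij}=\frac1n\int\frac{d^3k}{(2\pi)^3}\,e^{-tA(k)}e^{-ik\cdot r_{ij}} .
\end{equation}
Poisson summation gives
\begin{equation}\label{poisson}
Y_t(k)_{ij}=\frac1N\sum_Ge^{iG\cdot r_i}\,e^{-tA(k+G)}\,e^{-iG\cdot r_j},
\end{equation}
in which every term is a positive semidefinite matrix. The same formula holds for $\Gamma_t$ with $k^2$ in place of $A(k)$. Hence $0\le Y_t\le\Gamma_{v^2t}\le K$ for $t\ge1$. Since $O(k+G)_{ij}=e^{-iG\cdot r_i}O(k)_{ij}e^{iG\cdot r_j}$, the sum over $G$ unfolds the zone average:
\begin{equation}\label{unfold}
\tau(OY_t)=\int_{k,e}e^{-t\mu}\langle e,O(k)e\rangle,\qquad
\tau(O\Gamma_s)=\int_{k,e}e^{-sk^2}\langle e,O(k)e\rangle .
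\end{equation}
For a function $H(\lambda)$ with the same regularity as $\Phi$, write $[H]=\sup_{\lambda>0}(|H|+|\lambda H'|+|\lambda^2H''|)$. Note that $[e^{-t\lambda}]\le K$ for all $t>0$.

\stmt{Lemma 2.}\textit{Let $t\ge1$. Let $(O,o)$ be either $(H(D),H(\mu))$ with $[H]\le1$, or $(Y_{t'},e^{-t'\mu})$ with $t'\ge t$. Then for all $k\ne0$,}
\begin{equation}\label{L2}
\|(O(k)-o)e\|^2+|\langle e,(O(k)-o)e\rangle|\le K\ell^2(k^2+1/t).
\end{equation}

\pf \emph{(a) $O=H(D)$.} The claim is trivial if $\ell|k|\ge1$, so let $\ell|k|<1$. We use the corrected wave $u=e+i\phi$, a first-order approximate Bloch wave of the kind used in Ref.~\onlinecite{BG}. Here $\|\phi\|\le\ell|k|$, and Eq.~(\ref{fields}) gives
\begin{equation}\label{res}
(D(k)-\mu)u=\psi+O(\ell|k|^3).
\end{equation}
For any $w$, we have $|\langle w,\psi\rangle|\le\ell k^2\langle w,D_0w\rangle^{1/2}$. Also
\[
D_0\le D(0)+D(2k)\le2D(k)+Kk^2\le K(D(k)+\mu).
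\]
Together with $\mu\ge v^2k^2$, these give $|\langle w,(D(k)-\mu)u\rangle|\le K\ell k^2\langle w,(D(k)+\mu)w\rangle^{1/2}$. In terms of the spectral measure $\nu$ of $D(k)$ in the state $u$, this says
\begin{equation}\label{m2}
\int\frac{(\lambda-\mu)^2}{\lambda+\mu}\,d\nu\le K\ell^2k^4 .
\end{equation}

Next consider the real function $q(s)=\langle e+is\phi,(D(sk)-s^2\mu)(e+is\phi)\rangle$. Complex conjugation shows that $q$ is even. Equation~(\ref{res}) at wave vector $sk$, with $\langle e,\psi\rangle=0$, gives $q=O(s^3)$. So $q$ vanishes to fourth order at $s=0$. On $|s|\le1$, the $j$th derivative of the matrix has norm at most $K|k|^j$. At most two derivatives can fall on the vectors, and each gives a factor of at most $\ell|k|$. Thus $|q''''|\le K\ell^2k^4$, and
\begin{equation}\label{m1}
\Big|\int(\lambda-\mu)\,d\nu\Big|=|q(1)|\le K\ell^2k^4 .
\end{equation}

For $\lambda\ge0$ we have
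\[
|H(\lambda)-H(\mu)|^2+|H(\lambda)-H(\mu)-H'(\mu)(\lambda-\mu)|\le K\frac{(\lambda-\mu)^2}{\mu(\lambda+\mu)} .
\]
On $[\mu/2,2\mu]$ this is Taylor's theorem. Elsewhere it holds because the fraction is at least $|\lambda-\mu|/3\mu\ge1/6$. Integrate against $\nu$, and use Eqs.~(\ref{m2}) and (\ref{m1}) with $|H'(\mu)|\le1/\mu$. For $\tilde H=H(D(k))-H(\mu)$ the result is
\[
\|\tilde Hu\|^2+|\langle u,\tilde Hu\rangle|\le K\ell^2k^2 .
\]
The claim follows from $\|\tilde He\|\le\|\tilde Hu\|+2\|\phi\|$ and $|\langle e,\tilde He\rangle|\le|\langle u,\tilde Hu\rangle|+2\|\phi\|\|\tilde Hu\|+2\|\phi\|^2$.

\emph{(b) $O=Y_{t'}$.} It suffices to take $t'=t$. Let $W$ be the sum of the terms $G\ne0$ in Eq.~(\ref{poisson}). Then $(Y_t(k)-e^{-t\mu})e=We$ and $0\le W\le K$, so $\|We\|^2\le K\langle e,We\rangle$. Moreover,
\[
\langle e,We\rangle\le\frac1N\sum_{G\ne0}S(G)e^{-tv^2|k+G|^2}
\le K\Big(k^2+\frac1t\Big)\frac1N\sum_{G\ne0}\frac{S(G)}{G^2}e^{-v^2|k+G|^2/2},
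\]
where we used $G^2\le2k^2+2|k+G|^2$ and $t\ge1$. In the last normalized sum, the terms with $|G|\le1$ contribute at most $\ell_3^2$. The others contribute at most $\langle e,\Gamma_{v^2/2}(k)e\rangle\le K$.\done

Take two pairs $(O,o)$ and $(O',o')$ as in Lemma 2, and expand
\[
OO'-oo'=(O-o)(O'-o')+o(O'-o')+o'(O-o).
\]
By Eq.~(\ref{L2}), each term has an expectation in the state $e$ of order $\ell^2(k^2+1/t)$. Equation~(\ref{unfold}) then gives
\begin{equation}\label{triple}
\tau(OO'Y_{t'})=\int_{k,e}oo'e^{-t'\mu}+O(\ell^2t^{-5/2}),\qquad t'\ge t\ge1 .
\end{equation}

\stmt{Lemma 3.}\textit{Let $Z_t=X_t-Y_t$. Then $\overline{\|Z_t\|_2^2}\le K\xi^2t^{-5/2}$ for $t\ge1$.}

\pf Write $Z_{2t}=V+V'$, with $V=Z_tX_t$ and $V'=Y_tX_t-Y_{2t}$. We have
\[
\|V'\|_2^2=\tau(X_{2t}Y_tY_t)-2\,{\rm Re}\,\tau(X_tY_tY_{2t})+\tau(Y_{2t}Y_{2t}).
\]
By Eq.~(\ref{triple}), all three traces have the leading term $\int_{k,e}e^{-4t\mu}$. These cancel, so $\|V'\|_2^2\le K\ell^2t^{-5/2}$.

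To bound $V$, let $t\ge4/\kappa$ and $s=\kappa t/4$. The definition of $E_s$ gives $\kappa\le sD+\Gamma_s+\kappa E_s$. Since $\|V\|\le K$,
\begin{equation}\label{frame}
\kappa\|V\|_2^2\le s\,\tau(VDV^*)+\tau(V^*V\Gamma_s)+K\tau(E_s).
\end{equation}
For $\lambda\ge0$ we have $\lambda e^{-2t\lambda}\le(2/t)(e^{-2t\lambda}+e^{-4})$, as is seen by treating $\lambda\le2/t$ and $\lambda>2/t$ separately. The first term on the right of Eq.~(\ref{frame}) is therefore at most $(\kappa/2)(\|V\|_2^2+e^{-4}\|Z_t\|_2^2)$. For the second term, Lemma 2 gives
\[
\|V(k)e\|\le K\|(X_t(k)-e^{-t\mu})e\|+\|Z_t(k)e\|\le K\ell(k^2+1/t)^{1/2},
\]
so by Eq.~(\ref{unfold}) that term is at most $K\ell^2t^{-5/2}$. Hence
\[
\|V\|_2^2\le e^{-4}\|Z_t\|_2^2+K\ell^2t^{-5/2}+K\tau(E_s).
\]
Now average over the ensemble and put $z(t)=t^{5/2}\,\overline{\|Z_t\|_2^2}$. Using $\|Z_{2t}\|_2^2\le2\|V\|_2^2+2\|V'\|_2^2$ and Eq.~(\ref{xi}), we obtain
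\[
z(2t)\le2^{7/2}e^{-4}z(t)+K\xi^2\le\tfrac14z(t)+K\xi^2 .
\]
On $1\le t\le8/\kappa$ we have $z\le K$, because $\|Z_t\|\le K$. Since $\xi\ge1$, iteration gives $z\le K\xi^2$ for all $t\ge1$.\done

\noindent\textit{Proof of Theorem 1.} We first show that, if $F(\lambda)$ vanishes for $\lambda\ge\Omega^2$,
\begin{equation}\label{compact}
\Big|\overline{\tau(F(D))}-b\int F(\omega^2)\omega^2d\omega\Big|\le K\xi^2\Omega^5[F].
\end{equation}
For $\Omega>1$, each of the two terms is at most $K\Omega^3[F]$. For $\Omega\le1$, put $t=\Omega^{-2}$ and $H(\lambda)=e^{2t\lambda}F(\lambda)$, so that $[H]\le K[F]$. Then $F(D)=H(D)X_t^2$. Writing $H$ for $H(D)$ and using cyclicity of the trace,
\[
\tau(F(D))=\tau(HZ_t^2)+\tau(HX_tY_t)+\tau(X_tHY_t)-\tau(HY_tY_t).
\]
The first trace has modulus at most $[H]\|Z_t\|_2^2$, which Lemma 3 controls. By Eq.~(\ref{triple}), each of the other three equals $\int_{k,e}F(\mu)+O([H]\ell^2t^{-5/2})$. This proves Eq.~(\ref{compact}).

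For general $\Phi$, take a smooth dyadic partition of unity with pieces supported in $\omega\le2\Omega$ and in $2^{j-1}\Omega\le\omega\le2^{j+1}\Omega$, $j\ge1$. It splits $\Phi(\sqrt\lambda)$ into functions with $[F_j]\le K2^{-6j}|\Phi|_\Omega$. Summing Eq.~(\ref{compact}) gives Eq.~(\ref{T1}), because $\sum_j2^{5j-6j}$ converges. The statement about $C$ is the case $\Phi(\omega)=f(\omega^2)$, $\Omega=T$, for which $\int f(\omega^2)\omega^2d\omega=4\pi^4T^3/15$.\done

\subsubsection{Specific Heat in the harmonic approximation}

We now compare an ensemble of models, with specific heat $C$, to a second ensemble with specific heat $C'$. The second may be the macroscopic solid.

\stmt{Theorem 2.}\textit{If both ensembles have disorder length at most $\xi$, then for every $\rho\ge1$}
\begin{equation}\label{T2}
\sup_{T>0}\left|\frac{C(T)}{C'(T)}-1\right|\le K\left[\frac{\xi^2}{\rho^2}+\rho^3\eta(\rho)\right].
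\end{equation}

The idea is that local environments fix the spectrum down to frequencies of order $1/\rho$. At those frequencies Theorem 1 already applies, so they also fix the Debye level.

\pf Put $\Omega=\min(T,1)$, $m=\lfloor\rho/6\rfloor+1$, and $\varepsilon=\xi^2/m^2+m^3\eta(\rho)$. Since $\rho/6\le m\le7\rho/6$, it suffices to show that $C'\ge c\Omega^3$ and $|C-C'|\le K\varepsilon\Omega^3$.

\emph{(i) Lower bound.} For any model, $\langle e,D(k)e\rangle\le Kk^2$, because $\Pi D_0\Pi=\Pi D_1\Pi=0$. Jensen's inequality gives $\langle e,f(D(k))e\rangle\ge f(Kk^2)\ge c$ for $|k|\le\Omega$. With $s=\Omega^{-2}$, Eq.~(\ref{unfold}) yields
\begin{equation}\label{lower}
\tau(f(D))\ge c\,\tau(f(D)\Gamma_s)\ge c\,\Omega^3 .
\end{equation}

\emph{(ii) Change of variable.} Set $\omega=2\sin(\theta/2)$. The spectra lie in $0\le\theta\le\pi/3$. An even trigonometric polynomial in $\theta$ is a polynomial of the same degree in $\omega^2$. For an even $2\pi$-periodic function $\Psi(\theta)$, let $\Delta(\Psi)=\int\Psi\,(g-g')\,d\omega$, and define $|\Psi|_\Lambda$ by Eq.~(\ref{norm}) in the variable $\theta\in(0,\pi]$.

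Fix a smooth cutoff $\chi\ge0$ that equals 1 for $\theta\le\pi/3$ and 0 for $\theta\ge\pi/2$. On its support the change of variable is smooth with a smooth inverse. Theorem 1 applied to $\chi\Psi$ gives, for $0<\Lambda\le1$,
\begin{equation}\label{diff}
\Delta(\Psi)=(b-b')\int\chi\Psi\,\omega^2d\omega+O(\xi^2\Lambda^5|\Psi|_\Lambda).
\end{equation}
The integral here has modulus at most $K\Lambda^3|\Psi|_\Lambda$.

\emph{(iii) The Debye levels.} We use a kernel of Jackson type,\cite{KPM}
\[
J(\theta)=\left[\frac{\sin(m\theta/2)}{m\sin(\theta/2)}\right]^{12}.
\]
It has degree $6(m-1)\le\rho$ and takes values in $[0,1]$, so $|\Delta(J)|\le\eta$. For $|\theta|\le\pi$ and $j\le2$ it obeys $|J^{(j)}|\le Km^j(1+m|\theta|)^{-12}$, so $|J|_{1/m}\le K$. It also satisfies $J\ge c$ for $|\theta|\le1/m$, so $\int\chi J\omega^2d\omega\ge cm^{-3}$. Equation~(\ref{diff}) with $\Lambda=1/m$ then gives $|b-b'|\le K\varepsilon$. Consequently, for any $\Psi$,
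\begin{equation}\label{diff2}
|\Delta(\Psi)|\le K(\varepsilon\Lambda^3+\xi^2\Lambda^5)\,|\Psi|_\Lambda .
\end{equation}

\emph{(iv) Low temperatures.} From now on let $\Psi(\theta)=f(4\sin^2(\theta/2))$. This function is smooth, even and periodic, and
\begin{equation}\label{der}
|\Psi^{(j)}(\theta)|\le K\Omega^{-j}(1+|\theta|/\Omega)^{-8},\qquad j\le4,
\end{equation}
where $|\theta|$ is the distance to $2\pi\mathbb Z$. If $\Omega\le1/m$, then $\xi^2\Omega^2\le\varepsilon$. Equation~(\ref{diff2}) with $\Lambda=\Omega$ gives $|C-C'|=|\Delta(\Psi)|\le K\varepsilon\Omega^3$.

\emph{(v) Higher temperatures.} Let $\Omega>1/m$. Put $\hat J=J/\int_{-\pi}^\pi J$, and let $P=\hat J*\Psi$ be the periodic convolution. It is an even trigonometric polynomial of degree at most $\rho$ with values in $[0,1]$. So $|\Delta(P)|\le\eta\le\varepsilon\Omega^3$.

Because $\hat J$ is even, the linear Taylor term drops out of $\Psi-P$. For $|s'|\le|s|$ we have $1+|\theta|/\Omega\le(1+|\theta-s'|/\Omega)(1+m|s|)$. Equation~(\ref{der}) therefore gives, for $j\le2$,
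\[
|(\Psi-P)^{(j)}(\theta)|\le K\Omega^{-j-2}(1+|\theta|/\Omega)^{-8}\int_{-\pi}^{\pi}\hat J(s)\,s^2(1+m|s|)^8\,ds .
\]
The integral is at most $Km^{-2}$, since $\hat J\le Km(1+m|s|)^{-12}$. Thus $|\Psi-P|_\Omega\le K(m\Omega)^{-2}$, and Eq.~(\ref{diff2}) yields
\[
|\Delta(\Psi-P)|\le K(m\Omega)^{-2}(\varepsilon\Omega^3+\xi^2\Omega^5)\le K\varepsilon\Omega^3 .
\]
Adding the two contributions completes the proof.\done

Theorem 2 has three direct consequences. First, suppose that cells of side $L$ reproduce the distribution of environments of the solid out to $\rho=L/4\ge1$. Their mean specific heat then has relative error at most $K\xi^2N^{-2/3}$. So $N\ge K\xi^3\epsilon^{-3/2}$ atoms give accuracy $\epsilon<1$ at every temperature.

Second, exact matching is not needed for convergence. Take any sequence of models, even single cells, with bounded $\xi$ and with each moment $\tau(D^j)$ tending to that of the solid. Then $\eta(\rho)\to0$ for each fixed $\rho$. Letting $\rho\to\infty$ afterwards shows that $C/C'\to1$ uniformly in $T$.

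Third, the vibrational entropy $\int_0^TC\,dT'/T'$ and the thermal energy $\int_0^TC\,dT'$ obey the same relative bound, since their integrands are positive.

The next result shows that no other use of the same local information can achieve a better rate.

\stmt{Theorem 3.}\textit{There are fixed $d,n_0,v,\kappa$ and $c>0$ with the following property. Whenever $2\le\xi_0\le\rho$, there are two models with $\xi\le\xi_0$, the same atomic positions and the same distribution of $\rho$-environments, such that}
\begin{equation}
\lim_{T\to0}\left|\frac{C(T)}{C'(T)}-1\right|\ge c\,\frac{\xi_0^2}{\rho^2}.
\end{equation}

\pf \emph{(i) The models.} Let $B=\lceil2\rho\rceil+3$. Form periodic sign sequences $\alpha$ and $\beta$ on $\mathbb Z$ from the de Bruijn cycles $({+}{+}{-}{-})$ and $({+}{+}{+}{-}{-}{-}{+}{-})$ by repeating each sign $B$ times. In both cycles the four ordered pairs of adjacent signs are equally frequent. A randomly placed window of $B$ sites meets at most two blocks, so it has the same distribution for $\alpha$ and $\beta$.

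Place atoms on $\mathbb Z^3$, with $L=8B$. Let $\nabla_\nu$ be the forward difference in direction $\nu$. On each Cartesian component take
\[
24D=\sum_{\nu=x,y,z}\nabla_\nu^*a_\nu\nabla_\nu,\qquad a_y=a_z=1,\qquad a_x=1+\delta w,\qquad w=\alpha(x)p(y)q(z),
\]
with $p,q\in\{\alpha,\beta\}$ and $0<\delta\le1/2$. All choices of $p$ and $q$ give the same distribution of $\rho$-environments.

\emph{(ii) Debye level and disorder length.} Direct expansion gives
\[
24D_1=\sum_\nu k_\nu(\nabla_\nu^*a_\nu-a_\nu\nabla_\nu),\qquad 24D_1e=\delta k_x(\nabla_x^*w)\,e .
\]
The field $w$ has zero mean, and $24D_0$ lies between $(1-\delta)\nabla^*\nabla$ and $(1+\delta)\nabla^*\nabla$. So $24A(k)=k^2-\delta^2\tilde Qk_x^2$, where $\tilde Q$ lies between $Q_{pq}/(1+\delta)$ and $Q_{pq}/(1-\delta)$, and
\[
Q_{pq}=\langle\nabla_x^*w,(\nabla^*\nabla)^+\nabla_x^*w\rangle\in[0,1].
\]
We may thus take $v^2=1/48$. With $b_0$ the Debye level at $\delta=0$,
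\begin{equation}\label{bQ}
b=b_0(1-\delta^2\tilde Q)^{-1/2}=b_0\big[1+\tfrac12\delta^2Q_{pq}+O(\delta^3)\big].
\end{equation}

The same comparison gives $\|\nabla\phi\|\le K\delta|k|$, so the Poincar\'e inequality on the cell gives $\ell_1\le KB\delta$. By the formula for $D_1$, the force $\psi$ is the sum of a zero-mean field of norm at most $K\delta k^2$ and the divergence of a field of norm at most $K|k|\|\phi\|$. Hence $\ell_2\le KB\delta$. The lattice has $\ell_3=0$. Lemma 1 applies with $r_0=1$, since sites within distance 3 are joined by short lattice paths. For a small fixed $\kappa$ we conclude that $\xi^2\le1+KB^2\delta^2$.

\emph{(iii) The $Q_{pq}$ differ.} In one dimension, let $h_p(t)=\langle p,e^{-t\nabla^*\nabla}p\rangle$. Since $w$ is a product, $Q_{pq}=\int_0^\infty(-h_\alpha')h_ph_q\,dt$. Therefore
\begin{equation}\label{second}
Q_{\alpha\alpha}+Q_{\beta\beta}-2Q_{\alpha\beta}=\int_0^\infty(-h_\alpha')(h_\beta-h_\alpha)^2dt .
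\end{equation}
Let $\lambda_1=4\sin^2(\pi/8B)$ and $\lambda_2=4\sin^2(\pi/4B)$, so that $3\lambda_1\le\lambda_2\le4\lambda_1$. The lowest eigenvalue present in $\alpha$ is $\lambda_2$, with weight $1/[2B^2\sin^2(\pi/4B)]\ge8/\pi^2$. The weight of $\lambda_1$ in $\beta$ is $1/[16B^2\sin^2(\pi/8B)]\ge4/\pi^2$. For $1\le\lambda_1t\le2$ it follows that
\[
-h_\alpha'\ge2\lambda_1e^{-8},\qquad h_\beta-h_\alpha\ge\frac4{\pi^2}e^{-\lambda_1t}-e^{-3\lambda_1t}\ge\frac{e^{-2}}4 .
\]
The integrand in Eq.~(\ref{second}) is nonnegative, so the integral exceeds a positive number independent of $B$. Two of the three $Q$ values differ by at least half that number.

Finally take $\delta=c_1\xi_0/\rho$ with $c_1$ small and fixed. Then $\xi\le\xi_0$, and Eq.~(\ref{bQ}) gives $|b/b'-1|\ge c\delta^2$ for those two models. By Theorem 1, $C/C'\to b/b'$ as $T\to0$.\done

Any prediction based only on $\rho$-environments and the structure factor is the same for these two models. Its relative error is therefore at least of order $\xi_0^2/\rho^2$ for one of them. This is a worst-case statement. Special ensembles can converge faster, as is known for the effective coefficient of periodized Gaussian media.\cite{Clozeau}

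\subsubsection{Sampling of the Brillouin zone}

In practice the zone average is replaced by an $M\times M\times M$ mesh that contains $k=0$. Let $C_M$ be the resulting specific heat, with each zero mode \emph{kept} and given the weight $f(0)=1$. For $\sigma>0$ define
\[
\omega_\sigma^2=\max_{i,\,|\hat n|=1}\sum_j\|D_{ij}\|\big[\cosh(\sigma\hat n\cdot r_{ij})-1\big].
\]
Exponential convergence of such meshes is classical.\cite{TW} The complex shift of Combes and Thomas\cite{CT} gives the relative form needed here.

\stmt{Theorem 4.}\textit{For any model and any $\sigma>0$ with $y=\omega_\sigma/2T<\pi$,}
\begin{equation}\label{T4}
\left|\frac{C_M(T)}{C(T)}-1\right|\le\Big(\frac y{\sin y}\Big)^2\sum_{0\ne j\in\mathbb Z^3}e^{-\sigma ML|j|}.
\end{equation}

\pf The Hermitian part $\mathcal H$ of $D(k-i\sigma\hat n)$ is obtained from $D(k)$ by multiplying each $D_{ij}$ by $\cosh(\sigma\hat n\cdot r_{ij})$. A row-sum bound gives $\mathcal H\ge D(k)-\omega_\sigma^2>-(2\pi T)^2$. The same holds for smaller shifts, so the periodic function $\Tr f(D(k))$ is analytic for $|{\rm Im}\,k|\le\sigma$.

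Let $z_a$ be the eigenvalues of $D(k-i\sigma\hat n)$. In an orthonormal basis that makes this matrix triangular, the numbers ${\rm Re}\,z_a$ are the diagonal entries of $\mathcal H$. Hence
\[
\Big|\sum_af(z_a)\Big|\le\sum_af({\rm Re}\,z_a)\le\Tr f(\mathcal H)\le\Tr f(D(k)-\omega_\sigma^2)\le f(-\omega_\sigma^2)\Tr f(D(k)).
\]
The first and last steps follow factor by factor from Eq.~(\ref{f}). The second uses convexity and the third uses monotonicity. Note that $f(-\omega_\sigma^2)=(y/\sin y)^2$.

Shifting the contour along $\hat n=R/|R|$ now bounds the Fourier coefficient of $N^{-1}\Tr f(D(k))$ at $R\in L\mathbb Z^3$ by $(y/\sin y)^2e^{-\sigma|R|}C$. The mesh average is the sum of the coefficients with $R\in ML\mathbb Z^3$, and the term $R=0$ is $C$.\done

For $\sigma\le1$ we have $\omega_\sigma\le K\sigma$. Choosing $\sigma=cT$ shows that the mesh error is at most $Ke^{-cMLT}$ for $1/(ML)\le T\le1$. Lower temperatures therefore call for a finer mesh, while the cell and its force constants stay the same.

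Reference~\onlinecite{Igram} uses the eigenvalues at $k=0$ and discards the three translations. This gives $C_\Gamma=C_1-3/N$, up to a factor $N/(N-1)$ if the VDOS is renormalized. Thus, for $1/L\le T\le1$,
\begin{equation}\label{gamma}
\frac{C_\Gamma}{C}-1=-\frac3{NC(T)}+O(e^{-cLT}).
\end{equation}
For $T\le1/\xi$, Theorem 1 and Eq.~(\ref{lower}) give $cT^3\le C\le KT^3$. The first term is then of order $1/(NT^3)$, and it dominates the second once $LT$ exceeds a constant. In a fixed cell, $C_\Gamma$ vanishes exponentially as $T\to0$, so its relative error tends to 100\%.

For a sense of scale, take the Debye form $C=234(T/\Theta)^3$ with $\Theta=500$~K, close to the value measured for \asi.\cite{Zink} The term $3/(NC)$ is then about 0.4 for 512 atoms at 20~K. Reducing it to 1\% takes about $2\times10^4$ atoms at 20~K, $1.6\times10^5$ at 10~K, and $2\times10^7$ at 2~K.

\section{Conclusions}

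With the zone-center formula, the number of atoms needed for the harmonic specific heat grows as $T^{-3}$. Neither 500 atoms nor any other fixed size is sufficient at all temperatures. With the zone average, the same force constants give a relative error of at most $K[\xi^2/\rho^2+\rho^3\eta]$ at every temperature, and the rate $\xi^2/\rho^2$ is optimal. The required size is then set by the disorder length and by how well the cell reproduces local environments.

The results assume harmonic forces of finite range, so they do not describe tunneling systems or long-range dipolar forces. The rate $N^{-2/3}$ refers to the ensemble mean. Sample-to-sample scatter and basis-set errors enter through $\eta$. We have not evaluated $K$, $\xi$ or $\eta$ for any particular \asi\ model, so the theorems give the scaling law for the model size but no certified atom count. That step requires computing with actual force constants.

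\end{document}
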